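# Approximation schemes for k-MST, orienteering and minimum latency in doubling metrics and bounded highway dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give polynomial-time approximation schemes (PTASs) for $k$-MST, $k$-TSP, $k$-stroll, orienteering and minimum latency in doubling metrics. The schemes work in every metric of bounded highway dimension in the sense of Feldmann and Filtser. There they also give a PTAS for Steiner tree. All the results follow from one structure theorem.

## 1. Introduction

The input is an $n$-point metric $(X,d)$ and a set $K\subseteq X$ of terminals. Solutions may use non-terminals.

- **$k$-MST:** find a shortest tree containing at least $k$ terminals. The case $k=|K|$ is **Steiner tree**.
- **$k$-stroll:** find a shortest $s$–$t$ walk visiting at least $k$ terminals. The case $s=t$ is **$k$-TSP**.
- **Orienteering:** find an $s$–$t$ walk within a given length budget that visits as many terminals as possible.
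- **Minimum latency:** find a walk from a given origin that minimizes the sum of the first arrival times at the terminals.

### Previous results

*Doubling metrics.* Talwar's technique [16] gives quasi-polynomial-time schemes for TSP and $k$-MST (see also [8]). PTASs are known for TSP [2], Steiner forest [5], and prize-collecting TSP and Steiner tree [6]. For $k$-stroll and orienteering, the best schemes are those of Ren and Salavatipour [14]. They take time $n^{O((\log\Phi/\varepsilon)^{2\dim+1})}$, where $\Phi$ is the aspect ratio.

*Highway dimension.* Feldmann, Fung, Könemann and Post [11] gave quasi-polynomial-time schemes for TSP and Steiner tree and left polynomial time open. Disser et al. [9] repeated the question and solved the case of highway dimension 1. Feldmann and Filtser [10] gave a PTAS for subset TSP, under a relaxed definition that includes both the graphs of [11] and all doubling metrics.

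*Other spaces.* Euclidean PTASs are known for $k$-MST and $k$-TSP [1, 13], orienteering [7], and minimum latency in the plane [15]. Le [12] recently gave PTASs for $k$-MST, $k$-stroll and Steiner tree in minor-free graphs, by embedding them into treewidth $O(\log n/\varepsilon)$. The corresponding embeddings for our classes [11, 16] have polylogarithmic treewidth and give only quasi-polynomial time.

### New results

**Theorem 1.** Fix $\delta>0$ and a class of metrics of bounded highway dimension, such as the metrics of doubling dimension at most a constant. There are randomized polynomial-time algorithms that find, with probability at least $1/2$:

1. a $(1+\delta)$-approximation for $k$-MST and $k$-stroll, and hence for Steiner tree and $k$-TSP;
2. a $(1-\delta)$-approximation for orienteering that respects the budget exactly;
3. a $(1+\delta)$-approximation for minimum latency.

No bound on the aspect ratio is assumed. In part 1, apart from the time to find hub sets, the running time is polynomial with an absolute constant exponent. In doubling metrics hub sets are found greedily, so part 1 is an efficient PTAS.

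To my knowledge, no PTAS was known for $k$-MST, $k$-TSP, $k$-stroll, orienteering or minimum latency in doubling metrics, or for Steiner tree in bounded highway dimension.

### Approach

The TSP scheme of [10] combines two ideas. Hubs need only hit *approximate* shortest paths. And, following [2], a dense ball pays for being stitched to the rest of the solution through a few hubs. Those algorithms find the dense ball by inspecting the input. This fails under a quota, because the input does not reveal where the solution is dense.

We apply the dense-ball argument to the unknown solution, and only in the analysis. Its edges are merged into nested groups, and all cut edges of a group share one hub. The algorithm just samples several partitions at each scale and lets a dynamic program choose among them, as in [2]. This reduces the interface of a subproblem to $O(\log\log N)$ points, where $N$ is polynomial in the input size.

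## 2. Hubs, portals and partitions

Logarithms are base 2, balls are closed, and $w(\cdot)$ denotes length. Scale $d$ so that the minimum distance lies in $(2,4]$. Put $L=\lceil\log\operatorname{diam}X\rceil$ and $N=nL$.

A graph $G$ has *highway dimension* $h(\cdot)$ [10] if the following holds for all $\varepsilon$, $r$ and $v$, with $B=B(v,(4+8\varepsilon)r)$. There is a set $H$ of at most $h(\varepsilon)$ vertices such that any $u,u'\in B$ with $d(u,u')>r$ and $d_{G[B]}(u,u')\le(1+\varepsilon)d(u,u')$ are joined in $G[B]$ by a path that meets $H$ and has length at most $(1+\varepsilon)d(u,u')$. A metric is viewed as a complete graph. *Bounded* means that $h(\varepsilon)$ is finite for all sufficiently small $\varepsilon>0$.

Fix such an $\varepsilon\le1/8$ and let $h=\max(2,h(\varepsilon))$. We use only the following consequence.

> **(H)** For all $v$ and $r>0$ there is a set $H(v,r)$ of at most $h$ points with this property. If $u\in B(v,(2+8\varepsilon)r)$ and $r<d(u,u')\le2r$, then some $x\in H(v,r)$ has $d(u,x)+d(x,u')\le(1+\varepsilon)d(u,u')$.

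This holds because a shortest $u$–$u'$ path stays in $B$. In a doubling metric, an $(\varepsilon r/2)$-net of $B(v,3r)$ serves as $H(v,r)$. In general, exhaustive search finds $H(v,r)$ in time $n^{h+O(1)}$.

We use a variant of the towns of [10, 11]. Call $u$ *isolated at scale $r$* if $B(u,r)=B(u,2r)$. In that case $T=B(u,r)$ is a *town of scale $r$*, and

$$\operatorname{diam}T\le2r,\qquad d(T,X\setminus T)>r.$$

Thus $T$ is a component of the graph joining points at distance at most $r$. Any two towns are therefore nested or disjoint. Singletons are towns of scale 0. A pair of points is *$R$-exposed* if no town of scale at most $R/2$ contains both.

**Lemma 2 (portals).** There is $\kappa=O(\varepsilon^{-1}\log h)$ such that, for $z\in X$ and $0<t\le R/2$, one can compute a set $P(z,R,t)$ of at most $(R/t)^\kappa$ points. This set only grows as $t$ decreases, and it has the following properties.

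(a) If $u\in B(z,R)$ is isolated at no scale in $[t/3,R/2]$, then $u$ is within distance $t$ of $P(z,R,t)$.

(b) If $u,v\in B(z,R)$ are $R$-exposed, then some $p\in P(z,R,t)$ has
$$d(u,p)+d(p,v)\le(1+\varepsilon)d(u,v)+2t.$$

*Proof.* Let $\lambda=(2+8\varepsilon)/(2+\varepsilon)\in[1+3\varepsilon,2]$. Put $R_k=R\lambda^{-k}$ and $r_k=R_k/(2+8\varepsilon)$. Let $q$ be least with $R_q\le t$. Then $r_k\in[t/3,R/2]$ for $k<q$. Define

$$P_0=\{z\},\qquad P_{k+1}=\bigcup_{y\in P_k}H(y,r_k),$$
$$P(z,R,t)=P_0\cup\dots\cup P_q\cup H(z,2r_0)\cup H(z,4r_0).$$

This set has at most $4h^q$ points, which gives the size bound.

Suppose $d(u,P_k)\le R_k$ and $u$ is not isolated at scale $r_k$. Choose $u'$ with $r_k<d(u,u')\le2r_k$, and take its hub $x\in P_{k+1}$ from (H). Then

$$2d(u,x)\le d(u,x)+d(x,u')+d(u,u')\le2(2+\varepsilon)r_k=2R_{k+1}.$$

Induction on $k$ proves (a).

For (b), let $\ell=d(u,v)$. Since the pair is exposed, $u$ is isolated at no scale in $[\ell,R/2]$. If $r_k\ge\ell$ for all $k<q$, the induction gives a point within $t$ of $u$, and that point works.

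Otherwise let $k$ be least with $r_k<\ell$. The induction gives $d(u,P_k)\le R_k$. If $k\ge1$, then $\ell\le r_{k-1}\le2r_k$, and (H) gives $p\in P_{k+1}$. If $k=0$, then $r_0<\ell\le2R\le8r_0$, and (H) applies at $z$ with scale $r_0$, $2r_0$ or $4r_0$. ∎

A partition *separates* a set if the set meets more than one cell. Put $\beta=64\cdot16^\kappa$. The next lemma is standard random ball carving [4, 16], modified to keep towns intact.

**Lemma 3 (partitions).** For every $R>0$ one can sample a partition of $X$ such that:

(a) each cell lies within distance $R/2$ of a designated centre in $X$;

(b) every separated pair is $R$-exposed;

(c) every set of diameter at most $R/48$ meets at most $\beta$ cells;

(d) every set $S$ is separated with probability at most $\beta\operatorname{diam}(S)/R$.

*Proof.* The maximal towns of scale at most $R/2$ partition $X$. Call one *large* if it is a town of some scale in $[R/48,R/2]$, and *small* otherwise. Each large town is a cell.

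Small towns have diameter less than $R/24$. Let $Y$ be their union. No point of $Y$ is isolated at a scale in $[R/48,R/2]$, since its maximal town would then be large. Let $Y'$ be a maximal subset of $Y$ with pairwise distances greater than $R/8$, in a fixed order. By Lemma 2(a) with $t=R/16$, any ball of radius $R$ contains at most $16^\kappa$ points of $Y'$.

Fix a representative in each small town and draw $\theta$ uniformly from $[R/8,R/4]$. Assign each small town to the first point of $Y'$ within $\theta$ of its representative. The towns assigned to one point form a cell centred at that point. Properties (a) and (b) follow.

Let $\Delta=\operatorname{diam}S$. If $\Delta>R/48$, or if $S$ lies in one maximal town, there is nothing more to prove. Otherwise $S$ meets only small towns. Each is within $\Delta$ of its complement, so it has diameter less than $2\Delta$. Their representatives are therefore pairwise within $5\Delta$.

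The points of $Y'$ that can capture one of these representatives lie in a ball of radius $R$, so there are at most $16^\kappa$ of them. This proves (c). For $S$ to be separated, one of these points must be within $\theta$ of some representatives but not all. This has probability at most $16^\kappa\cdot5\Delta/(R/8)$, proving (d). ∎

## 3. The structure theorem

Fix an integer $m\ge1$. For a sufficiently large absolute constant $c_0$, put

$$a=\lceil\log(c_0\beta^4m/\varepsilon)\rceil,\qquad W=10(a+\lceil\log N\rceil),\qquad J=a+\lceil\log W\rceil.$$

Thus $a$ is constant, $J<W$, and $W2^{-J}\le2^{-a}$.

**Samples.** For $1\le i\le L$ and $g=0,1,2,\dots$, independently draw a partition $\Pi_{i,g}$ from Lemma 3 with $R=2^i$. The algorithm draws only those with $g\le2W$. The samples are *good* if no $\Pi_{i,g}$ with $g\le2W$ separates a pair at distance at most $2^{i-W}$. They fail to be good with probability at most $n^2L(2W+1)\beta2^{-W}\le1/10$.

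**Hierarchies.** A *hierarchy* is a rooted tree of clusters. Its root is $X$, at level $L$, with a fixed arbitrary centre. Each cluster $C$ of level $i\ge1$ has an *index* $g(C)$. Its children, at level $i-1$, are the nonempty intersections of $C$ with the cells of $\Pi_{i,g(C)}$. Each child inherits the centre of its cell.

A level-$i$ cluster $C$ with centre $z_C$ lies in $B(z_C,2^i)$. The leaves are the singletons $\{x\}$ at level 0, with centre $x$. A hierarchy is *admissible* if the indices of any $W$ or fewer consecutive clusters on a root–leaf path sum to at most $2W$.

**Layouts.** A *layout* is a hierarchy with a *bag* $B_C\subseteq X$ for each cluster $C$, where $z_C\in B_C$. Its *host* is the following multigraph. Take disjoint complete graphs on the bags, with edge lengths given by $d$. Then identify the two copies of $x$ whenever $x$ lies in the bags of both a parent and its child. Write $\hat x$ for the copy of $x$ in the bag of the leaf $\{x\}$.

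The *candidate set* $Q_C$ contains the centres of $C$ and its parent. It also contains $P(z_D,2^k,2^{k-J})$ for each $D$ among $C$ and its $J$ nearest ancestors, where $k$ is the level of $D$. Hence

$$|Q_C|\le2+(J+1)2^{J\kappa}.$$

A layout is *$(\omega,\omega')$-narrow* if each bag $B_C$ consists of at most $\omega$ points of $Q_C$ together with at most $\omega'$ arbitrary points.

**Thin sets.** A multiset $A$ of edges is *$\sigma$-thin* if, for every ball of any radius $R$,

$$\sum_{e\in A\text{ with an endpoint in the ball}}\min(w(e),R)\le\sigma R.$$

Thin sets are needed only for orienteering. Elsewhere we take $A=\emptyset$ and $\sigma=0$.

**Theorem 4.** Let $F_1,\dots,F_m$ be fixed connected loopless multigraphs on subsets of $X$, and let $A$ be a $\sigma$-thin set of their edges. With probability at least $1/2$, the samples are good and there is an admissible $(\omega,\omega')$-narrow layout with the following property. Its host carries connected multigraphs $F'_1,\dots,F'_m$, each using every host edge at most twice, such that for every $c$:

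1. $F'_c$ contains $\hat x$ for every vertex $x$ of $F_c$;
2. the odd-degree vertices of $F'_c$ are exactly the $\hat x$ for which $x$ has odd degree in $F_c$;
3. $w(F'_c)\le w(F_c)+3\varepsilon\,w(F_c\setminus A)$.

Here $\omega=2+13(J+1)2^{2a\kappa}$. The number $\omega'$ depends only on $\beta$ and $\sigma$, and it is zero when $\sigma=0$.

## 4. Proof of Theorem 4

Call the edges of $A$ *rigid*. An edge is *cut at $C$* if its endpoints lie in different children of $C$. Every edge is cut at exactly one cluster.

### 4.1 Grouping edges in dense balls

This step does not depend on the samples. We perform it separately for each $F_c$.

An *item* $I$ is a set of non-rigid edges with a *size* $\rho(I)$. Write $V(I)$ for the set of their endpoints. Initially each non-rigid edge $e$ is a *single* item of size $w(e)$.

For stages $j=1,\dots,L$, repeat the following as long as possible. Find a point $x$ such that the current items that have size at most $2^j$ and meet $B(x,4\cdot2^j)$ have total size greater than $32\cdot2^j$. Replace these items by their union, and give it size $16\cdot2^j$. The new item is a *group*, and it is the *parent* of the items it replaces.

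Let $\mathcal G_j$ be the set of items present after stage $j$, over all $c$. For $j\le0$, let it be the set of single items. We have the following properties.

- **(G1)** $\operatorname{diam}V(I)\le\rho(I)$, and every group in $\mathcal G_j$ has size at most $2^{j+4}$.
- **(G2)** The items of $\mathcal G_j$ that have size at most $2^j$ and meet a given ball of radius $4\cdot2^j$ have total size at most $32m2^j$.
- **(G3)** The sizes of all items ever formed from $F_c$, including singles, sum to at most $2w(F_c\setminus A)$.

For (G1), a group formed at stage $j$ has diameter at most $10\cdot2^j$. Property (G2) is the stopping rule. For (G3), each item is consumed at most once, and a group has less than half the total size it consumes. So the total size $S$ of the groups satisfies $S\le(w(F_c\setminus A)+S)/2$.

### 4.2 Choosing the hierarchy

Put $\gamma=24\beta\sigma$, and let $\nu$ be the least positive integer with $4\beta\gamma(\nu+1)2^{-\nu}\le1/12$. A rigid edge cut at a level-$i$ cluster is *fine* if its length is at most $2^{i-\nu}$. An edge *leaves* $C$ if exactly one of its endpoints is in $C$. The *marks* of $C$ are the endpoints in $C$ of the fine edges leaving $C$.

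We build the hierarchy from the top. For a level-$i$ cluster $C$, let $g(C)$ be the least $g$ for which splitting $C$ by $\Pi_{i,g}$ passes three tests.

- **(T1)** At most $12\cdot2^{a\kappa}$ items of $\mathcal G_{i-a}$ of size at most $2^{i-a}$ contain an edge cut at $C$.
- **(T2)** At most $\gamma$ rigid edges are cut at $C$.
- **(T3)** For each mark $x$ of $C$, the ball $B(x,2^{i-\nu+1})$ is not separated.

**Claim 5.** If the splits of all proper ancestors of $D$ pass the tests, then at most $\gamma(\nu+1)$ fine edges and at most $\sigma2^\nu$ other rigid edges leave $D$.

*Proof.* Let $j$ be the level of $D$. A rigid edge that leaves $D$ and is not fine is longer than $2^{j-\nu}$. Thinness for $B(z_D,2^j)$ bounds the number of these edges by $\sigma2^\nu$.

Among the fine edges leaving $D$, take one cut at the highest level $i_0$, and let $x$ be its endpoint in $D$. Suppose another is cut at the level-$i$ ancestor $C$ of $D$, where $j+\nu<i<i_0$. Then $x$ is a mark of $C$. Both endpoints of the second edge are within $2^{j+1}+2^{i-\nu}\le2^{i-\nu+1}$ of $x$, contradicting (T3).

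So fine edges leaving $D$ are cut only at levels $j+1,\dots,j+\nu$ and $i_0$. By (T2), each level contributes at most $\gamma$. ∎

**Claim 6.** Conditioned on the samples at levels above $i$, each $\Pi_{i,g}$ fails the tests for a given level-$i$ cluster $C$ with probability at most $1/4$.

*Proof.* We show that each test fails with probability at most $1/12$.

For (T1), let $t=2^{i-a}$. A cut edge of length at most $t$ is $2^i$-exposed. By Lemma 2(b), it has an endpoint within $4t$ of $P(z_C,2^i,t)$. By (G2), the items of size at most $t$ that come this close to $P(z_C,2^i,t)$ have total size at most $32mt\,2^{a\kappa}$. By (G1) and Lemma 3(d), the expected number of them that are separated is at most $32m\beta2^{-a}2^{a\kappa}\le2^{a\kappa}$. Apply Markov's inequality.

For (T2), an edge inside $C$ has length at most $2^{i+1}$. By thinness, the rigid edges inside $C$ have total length at most $2\sigma2^i$. In expectation at most $2\beta\sigma$ of them are cut. Apply Markov's inequality again.

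For (T3), Claim 5 allows at most $\gamma(\nu+1)$ marks. Each of their balls is separated with probability at most $4\beta2^{-\nu}$. The choice of $\nu$ gives the bound. ∎

Under the same conditioning, $\Pr[g(C)\ge g]\le4^{-g}$. The event $g(C)\ge g$ is independent of $\Pi_{i,g}$. Summing over $g$, we get for every $S\subseteq C$

$$\Pr[S\text{ meets more than one child of }C]\le2\beta\operatorname{diam}(S)/2^i.\tag{1}$$

We also get $\mathbb E[2^{g(C)}]\le\sum_g2^g4^{-g}=2$. Fix a point and a window of at most $W$ consecutive levels, and let $\Sigma$ be the sum of the indices of the point's clusters in that window. Successive conditioning gives $\mathbb E[2^\Sigma]\le2^W$, so $\Pr[\Sigma>2W]\le2^{-W}$. A union bound over the $n$ points and at most $L$ maximal windows shows that the hierarchy is admissible with probability at least $9/10$.

Let $\mathcal E$ be the event that the samples are good and the hierarchy is admissible. Then $\Pr[\mathcal E]\ge4/5$. On $\mathcal E$,

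$$\text{every edge }e\text{ cut at level }i\text{ satisfies }2^{i-W}<w(e)\le2^{i+1}.\tag{2}$$

### 4.3 Portals, bags and routes

For an item $I$, put $\ell(I)=\lceil\log(\beta^2\rho(I))\rceil$.

Let $C$ be a level-$i$ cluster, and let $I\in\mathcal G_{i-a}$ contain an edge cut at $C$. Define its *resolution* by

$$j(I,i)=\begin{cases}\max(i-J,\ \lfloor\log\rho(I)\rfloor-a)&\text{if }I\text{ is single},\\ \max(i-J,\ \ell(I))&\text{if }I\text{ is a group}.\end{cases}$$

By (G1) and the choice of $a$, we have $j(I,i)<i$. Choose one edge of $I$ cut at $C$. Let $p(C,I)\in P(z_C,2^i,2^{j(I,i)})$ be the point that Lemma 2(b) gives for this edge. We call it a *portal of $C$*.

If $\rho(I)>2^{i-a}$, then $j(I,i)\ge i-2a$, so $p(C,I)$ lies in $P(z_C,2^i,2^{i-2a})$. This set has at most $2^{2a\kappa}$ points. The number of remaining items is bounded by (T1). Hence $C$ has at most $13\cdot2^{2a\kappa}$ distinct portals.

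Let the bag $B_C$ consist of:

- the centres of $C$ and its parent;
- the portals of $C$ and of its $J$ nearest ancestors;
- the endpoints in $C$ of rigid edges that are cut at $C$ or leave $C$.

By (T2) and Claim 5, this layout is $(\omega,\omega')$-narrow with $\omega'=\lceil\gamma(\nu+3)+\sigma2^\nu\rceil$.

Next we give each edge $e=uv$ a *route* from $\hat u$ to $\hat v$ in the host. Suppose $e$ is cut at the level-$i$ cluster $C$.

If $e$ is rigid, then $u$ lies in every bag from its leaf up to $C$, and so does $v$. The route is the edge $uv$ of $B_C$.

Otherwise let $I\in\mathcal G_{i-a}$ contain $e$, and put $j=j(I,i)$ and $p=p(C,I)$. Write $C_k(u)$ for the level-$k$ cluster containing $u$, meaning the leaf when $k<0$. The *half-route* of $u$ is

$$\hat u=z_{C_0(u)},\ z_{C_1(u)},\ \dots,\ z_{C_j(u)},\ p.$$

The route of $e$ is the half-route of $u$ followed by the reversed half-route of $v$. Since $j\ge i-J$, both end at the same host vertex. The step between centres at levels $k$ and $k+1$ has length at most $3\cdot2^k$. So the climb from a leaf to level $k$ has length at most $3\cdot2^k$.

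To form $F'_c$, take the multiset union of the routes of the edges of $F_c$. Then repeatedly subtract 2 from any multiplicity greater than 2. If $F_c$ is a single vertex $x$, take $F'_c=\{\hat x\}$. Connectivity and properties 1 and 2 are immediate.

Let $Z_c$ be the *set* of host edges on the routes of those edges of $F_c$ that were routed as part of a group. Then

$$w(F'_c)\le\sum_{e\in F_c\text{ rigid or routed as a single}}w(\text{route of }e)+2w(Z_c).\tag{3}$$

### 4.4 The cost

**Rigid and single edges.** The route of a rigid edge $e$ has length $w(e)$. If $e$ is cut at level $i$ and routed as a single, its route has length at most

$$8\cdot2^j+d(u,p)+d(p,v)\le(1+\varepsilon)w(e)+10\cdot2^j\le(1+2\varepsilon)w(e)+10\cdot2^{i-J}.$$

By (1), $e$ is cut at level $i$ with probability at most $2\beta w(e)/2^i$. By (2), at most $W+1$ levels are possible on $\mathcal E$. The last term, multiplied by $\mathbf 1_{\mathcal E}$, therefore has expectation

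$$O(\beta W2^{-J})\,w(e)=O(\beta2^{-a})\,w(e).\tag{4}$$

All implied constants in this subsection are absolute.

**Groups.** Let $I$ be any item and let $\ell(I)<i\le L$. Call a triple $(I,i,D)$ *active* if both of the following hold:

- $D$ is a level-$\ell(I)$ cluster meeting $V(I)$;
- $V(I)$ meets more than one child of the level-$i$ ancestor of $D$.

**Claim 7.** For fixed $I$ and $i$, the expected number of active triples $(I,i,D)$ is at most $15\beta^2\rho(I)/2^i$.

*Proof.* Let $k>\ell(I)$, and consider a level-$k$ cluster meeting $V(I)$. By Lemma 3(c), at most $\beta$ of its children meet $V(I)$. By (1), more than one does so with conditional probability at most $2\beta\rho(I)/2^k$.

Put $q_k=2\beta^2\rho(I)/2^k$. Follow the clusters meeting $V(I)$ down from the root. At level $i$, discard those with only one child meeting $V(I)$. The expected count is multiplied by at most $q_i$ at level $i$, and by at most $1+q_k$ at every other level $k>\ell(I)$. Since $\sum_{k>\ell(I)}q_k\le2$, the final expectation is at most $\exp(2)\,q_i$. ∎

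Suppose $e=uv$ is cut at the level-$i$ cluster $C$ and is routed as part of the group $I$. Let

$$\{e\}=I_0\subset I_1\subset\dots\subset I_q=I,\qquad q\ge1,$$

be its chain of parents. Sizes increase along the chain, so $\ell(I_0)\le\dots\le\ell(I_q)\le j$, where $j=j(I,i)<i$. Put $D_s=C_{\ell(I_s)}(u)$. Each triple $(I_s,i,D_s)$ is active, because $I_s$ contains $e$.

Break the half-route of $u$ at the centres of $D_0,\dots,D_q$, and charge the pieces as follows.

- The initial piece, from $\hat u$ to the centre of $D_0$, is charged to $(I_0,i,D_0)$. Its length is $O(\beta^2\rho(I_1))$. This triple receives at most two initial pieces, one for each endpoint of $e$.
- For $s<q$, the piece from $D_s$ to $D_{s+1}$ is charged to $(I_s,i,D_s)$. Its length is $O(\beta^2\rho(I_{s+1}))$.
- The last piece, from $D_q$ to $p(C,I)$, is charged to $(I_q,i,D_q)$. By Lemma 2(b) and (G1), every point of $V(I)$ is within $3\rho(I)+2\cdot2^j$ of $p(C,I)$. So this piece has length $O(2^j)=O(\beta^2\rho(I_q)+2^{i-J})$.

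Each non-initial piece is determined by the triple to which it is charged. It therefore counts only once in $Z_c$, however many routes use it.

Thus an active triple $(I',i,D)$ pays at most $O(\beta^2\rho(I^+)+2^{i-J})$, where $I^+$ is $I'$ or its parent. Moreover, $I^+$ is a group formed by stage $i-a$, so $\rho(I^+)\le2^{i-a+4}$.

Fix $I'$. For each of the two choices of $I^+$, the sum of $\rho(I^+)/2^i$ over the levels with $\rho(I^+)\le2^{i-a+4}$ is at most $2^{5-a}$. By (2), on $\mathcal E$ only levels with $\ell(I')<i<W+\log\rho(I')$ are charged, and there are at most $W$ of these. By Claim 7, the expected charge to $I'$, multiplied by $\mathbf 1_{\mathcal E}$, is

$$O\big(\beta^42^{-a}+\beta^2W2^{-J}\big)\rho(I')=O(\beta^42^{-a})\rho(I').$$

Summing over items and using (G3) gives

$$\mathbb E[\mathbf 1_{\mathcal E}\,w(Z_c)]=O(\beta^42^{-a})\,w(F_c\setminus A).\tag{5}$$

By (3), (4) and (5),

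$$w(F'_c)\le w(F_c)+2\varepsilon\,w(F_c\setminus A)+\xi_c,$$

where $\xi_c\ge0$. For large enough $c_0$ we have $\mathbb E[\mathbf 1_{\mathcal E}\xi_c]\le\varepsilon\,w(F_c\setminus A)/(10m)$. By Markov's inequality and a union bound over $c$, both $\mathcal E$ and property 3 hold with probability at least $4/5-1/10$. This proves Theorem 4. ∎

## 5. The dynamic program

Fix good samples and endpoints $s_c,t_c$ for $c=1,\dots,m$. A *solution* consists of:

- an admissible $(\omega,\omega')$-narrow layout, with all the points $s_c,t_c$ then added to every bag;
- connected multigraphs $F'_c$ in its host that contain $\hat s_c$ and $\hat t_c$ and have multiplicities at most 2;
- disjoint sets $S_c\subseteq K$ such that $\hat x\in F'_c$ for all $x\in S_c$.

In the *walk version* we also require the set of odd-degree vertices of $F'_c$ to be $\{\hat s_c\}\triangle\{\hat t_c\}$.

Adding the endpoints to all bags can identify copies of the same point. This preserves connectivity, length and the required parities, so Theorem 4 supplies solutions.

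Conversely, map each host vertex to its point of $X$. Then $F'_c$ becomes a connected multigraph of the same length containing $S_c$. In the walk version, an Euler trail gives an $s_c$–$t_c$ walk of that length visiting $S_c$.

**Lemma 8.** For all $(k_1,\dots,k_m)$, one can find a solution of minimum total length with $|S_c|=k_c$, when one exists, in time $f(\varepsilon,h,m,\sigma)\,N^{O(m+\omega')}$.

Suppose also that each $c$ has a nonnegative integer cost function on pairs of points. Then one can prescribe the cost of each $F'_c$, up to a bound $T$, at an extra factor $(T+1)^{O(m)}$ in the running time.

*Proof.* The *name* of a level-$i$ cluster $C$ consists of $i$ and the indices and cells used to obtain $C$ at levels $i+1,\dots,\min(L,i+W)$.

The name determines $C$. Indeed, the cell used at level $i+1$ has diameter at most $2^{i+1}$. Since the samples are good, no partition used above level $i+W$ separates it. Hence $C$ is the intersection of the cells in its name.

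Since $J<W$, the name also determines $Q_C$. It further determines which indices $g(C)$ keep the hierarchy admissible, and the names of the resulting children.

There are at most $\binom{3W}{W}\le2^{3W}$ admissible index sequences in a window. Given the sequence, one point of $C$ determines the cells. So there are at most $(L+1)n2^{3W}=f\cdot N^{O(1)}$ names.

A partial solution at $C$ is the part of a solution that lies in the subtree of $C$. We require each of its components to meet $B_C$. In the walk version, we require its vertices outside $B_C$ to have even degree. The restriction of a full solution satisfies both conditions. The *signature* of a partial solution records $B_C$ and, for each $c$:

- the points of $B_C$ that belong to $F'_c$, their partition into components, and their degree parities;
- the number $|S_c\cap C|$ and, if needed, the integer cost.

There are at most $(|Q_C|+1)^\omega(n+1)^{\omega'}$ bags. Each has $O(J)$ points, where constants may now depend on $\varepsilon,h,m,\sigma$. Without integer costs, there are therefore $2^{O(J^2)}(n+1)^{m+\omega'}$ signatures. There are $2^{O(J^2)}$ choices of vertices and edges for the graphs $F'_c$ within one bag. Since $J=O(\log\log N)$, we have $2^{O(J^2)}\le f\cdot N$.

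For every name and signature, compute the minimum length of a partial solution, from the bottom level upward. At a leaf $\{x\}$, enumerate the bag and the subgraphs in it. If $x\in K$, it may be credited to one graph $F'_c$ that contains it.

At an internal cluster, enumerate the index, the bag and the subgraphs in the bag. Then attach the children one at a time, keeping the best partial solution for each signature. To attach a child, try each of its signatures and glue along the intersection of the two bags. Merge components, add parities, counts and costs, and check the two conditions above.

This is correct because the hosts of different children share vertices only through the parent's bag. Every point has exactly one leaf, so no terminal is counted twice. At the root, keep the signatures in which each $F'_c$ has one component, contains its endpoints, and has the required parities. The time is polynomial in the table size. ∎

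## 6. Proof of Theorem 1

### 6.1 Trees and strolls

Take $m=1$, $A=\emptyset$ and $\varepsilon\le\delta/3$. Apply Theorem 4 to an optimal tree or walk. For $k$-MST, try every point as $s_1=t_1$. For $k$-stroll, use the walk version.

With probability at least $1/2$, Lemma 8 returns a solution that contains $k$ terminals and has length at most $(1+\delta)\mathrm{OPT}$. Here $\omega'=0$, so the running time is $f(\varepsilon,h)N^{O(1)}$.

### 6.2 Orienteering

The *excess* of an $s$–$t$ walk $P$ is $\operatorname{ex}(P)=w(P)-d(s,t)$. The next lemma uses the distance-layer argument of Blum et al. [3].

**Lemma 9.** Every walk $P$ has a 6-thin set $A$ of edges with $w(P\setminus A)\le4\operatorname{ex}(P)$.

*Proof.* An edge $uv$ *spans* a number $y$ if $y$ lies strictly between $d(s,u)$ and $d(s,v)$. Treat repeated edges as distinct. Let $U_e$ be the set of $y\in(0,d(s,t))$ spanned by $e$ and by no other edge. These sets are disjoint, and their measures satisfy $|U_e|\le w(e)$. Put $\mu=\sum_e|U_e|$.

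Almost every $y\in(0,d(s,t))$ is spanned at least once. Hence $w(P)\ge\mu+2(d(s,t)-\mu)$, which gives $w(P)-\mu\le2\operatorname{ex}(P)$. Let $A=\{e:|U_e|\ge w(e)/2\}$. Then

$$w(P\setminus A)\le2\sum_e\big(w(e)-|U_e|\big)\le4\operatorname{ex}(P).$$

On a ball of radius $R$, the function $d(s,\cdot)$ takes values in an interval $[\alpha,\alpha+2R]$. Consider the edges of $A$ with an endpoint in this ball. Those with $U_e\subseteq[\alpha,\alpha+2R]$ have total length at most $4R$.

At most one of the edges has a value of $U_e$ above this interval. Indeed, if $y\in U_e$, $y'\in U_{e'}$ and $\alpha+2R<y\le y'$, then $e'$ also spans $y$, so $e'=e$. Likewise, at most one has a value below the interval. These two edges contribute at most $2R$ to the thinness sum. ∎

We now discard one piece of the optimum to pay for the error, as Chen and Har-Peled do [7]. Let $m=\lceil1/\delta\rceil$, $\sigma=6m$ and $\varepsilon\le1/(12m)$.

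Suppose an optimal walk visits $k^*$ terminals. Shortcut it to $s=x_0,x_1,\dots,x_r=t$, where the interior points are distinct terminals. Cut it into $m$ pieces at the points $x_{\lfloor cr/m\rfloor}$. Each piece has at most $(r-1)/m\le\delta k^*$ interior points.

Replace a piece of largest excess $E$ by the direct connection between its endpoints. This saves length $E$ and loses at most $\delta k^*$ terminals. Call the resulting walks $F_1,\dots,F_m$. By Lemma 9, they have a $6m$-thin edge set $A$ whose complement has total length at most $4mE$.

Theorem 4 increases the total length by at most $12\varepsilon mE\le E$. So, with probability at least $1/2$, there is a solution within the budget that has $\sum_c|S_c|\ge(1-\delta)k^*$.

The algorithm tries all choices of the $m-1$ breakpoints and runs the walk version of Lemma 8. Among the solutions within the budget, it takes one maximizing $\sum_ck_c$ and concatenates its walks. Both $m$ and $\omega'$ are constants, so the running time is polynomial.

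### 6.3 Minimum latency

We use Sitters's idea [15] of restarting at the origin at widely spaced times. Assume that the origin $o$ is not a terminal, since its latency is zero. Let $k=|K|$.

For a walk $Q$ from $o$, let $\tau_q(Q)$ be the first time at which it has visited $q$ terminals, or $\infty$ if it never does. Its latency is $\sum_q\tau_q(Q)$. Let $P^*$ be an optimal simple path and write $\tau_q^*=\tau_q(P^*)$.

Take $\varepsilon$ sufficiently small compared with $\delta$, and put $m=\lceil\varepsilon^{-2}\rceil$. The *class* of $q$ is $\chi(q)=\lceil\log_{1+\varepsilon}\tau_q^*\rceil$. Partition the integers into blocks of $m$ consecutive values, with an offset to be chosen below.

**A list of walks.** Fix a block containing at least one class. Let $q_1<\dots<q_r$, with $r\le m$, be the largest members of its nonempty classes. Cut the prefix of $P^*$ ending at time $\tau^*_{q_r}$ into walks $F_1,\dots,F_r$ that end at times $\tau^*_{q_1},\dots,\tau^*_{q_r}$. Let $S_c$ be the set of terminals first reached during $F_c$. Apply Theorem 4 with $A=\emptyset$, padding with trivial walks if $r<m$.

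The algorithm tries all values of $r$, all endpoints, and all possible powers of two $\Lambda_c\in[w(F_c),2w(F_c)]$. There are polynomially many choices. Each $F'_c$ has at most $M=(L+1)n^3$ edges, counted with multiplicity. For the graph $F'_c$, round each edge length up to a multiple of $\varepsilon\Lambda_c/M$. Its rounded length is at most $(1+5\varepsilon)w(F_c)$, which is at most $2M/\varepsilon$ units.

Use Lemma 8 to find one solution for each feasible vector of counts and rounded lengths in this range. Concatenate the walks of each solution and put the result in a list $\mathcal L$.

With probability at least $1/2$, some $Q\in\mathcal L$ has $\tau_{q_c}(Q)\le(1+5\varepsilon)\tau^*_{q_c}$ for all $c$. Consequently

$$\tau_q(Q)\le(1+5\varepsilon)(1+\varepsilon)^{\chi(q)}\quad\text{whenever }\chi(q)\text{ lies in the block}.\tag{6}$$

At most $n$ blocks contain a class. After $O(\log n)$ independent repetitions, with probability at least $1/2$ the combined list contains such a walk for each of them. The construction of the list does not depend on the offset.

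**Combining the walks.** Form an acyclic graph on $\{0,\dots,k\}$. For $q<q'$, give the arc $q\to q'$ the cost

$$\min_{Q\in\mathcal L}\Big(\sum_{q<p\le q'}\tau_p(Q)+2(k-q')\,\tau_{q'}(Q)\Big),$$

where $Q$ ranges over the listed walks that visit at least $q'$ terminals. Compute a shortest path from $0$ to $k$. For each of its arcs in order, follow the corresponding walk $Q$ until time $\tau_{q'}(Q)$ and then return to $o$.

For $q<p\le q'$, this tour has visited $p$ distinct terminals within time $\tau_p(Q)$ of the start of that excursion. Its latency is therefore at most the cost of the path.

Consider the path with one arc for each block that contains a class, using the walks from (6). The first terms of its arc costs sum to at most $(1+5\varepsilon)(1+\varepsilon)\sum_p\tau_p^*$. The second terms sum to at most

$$2(1+5\varepsilon)\sum_p\ \sum_{\substack{y<\chi(p)\\ y\text{ last in its block}}}(1+\varepsilon)^y.$$

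For a uniformly random offset, each integer is last in its block with probability $1/m$. The inner sum then has expectation $(1+\varepsilon)^{\chi(p)}/(\varepsilon m)=O(\varepsilon)\tau^*_p$. Fix an offset for which the double sum is at most its expectation. The tour found has latency at most $(1+O(\varepsilon))\mathrm{OPT}\le(1+\delta)\mathrm{OPT}$.

This completes the proof of Theorem 1. ∎

## References

1. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM*, 1998.
2. Y. Bartal, L.-A. Gottlieb, R. Krauthgamer. The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme. *SIAM J. Comput.*, 2016.
3. A. Blum, S. Chawla, D. Karger, T. Lane, A. Meyerson, M. Minkoff. Approximation algorithms for orienteering and discounted-reward TSP. *SIAM J. Comput.*, 2007.
4. G. Călinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.*, 2004.
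5. T.-H. H. Chan, S. Hu, S. H.-C. Jiang. A PTAS for the Steiner forest problem in doubling metrics. *FOCS*, 2016.
6. T.-H. H. Chan, H. Jiang, S. H.-C. Jiang. A unified PTAS for prize collecting TSP and Steiner tree problem in doubling metrics. arXiv:1710.07774.
7. K. Chen, S. Har-Peled. The Euclidean orienteering problem revisited. *SIAM J. Comput.*, 2008.
8. V. Cohen-Addad. Bypassing the surface embedding: approximation schemes for network design in minor-free graphs. *STOC*, 2022.
9. Y. Disser, A. E. Feldmann, M. Klimm, J. Könemann. Travelling on graphs with small highway dimension. arXiv:1902.07040.
10. A. E. Feldmann, A. Filtser. Highway dimension: a metric view. *SODA*, 2025; *TheoretiCS*, 2026. arXiv:2412.20490.
11. A. E. Feldmann, W. S. Fung, J. Könemann, I. Post. A $(1+\varepsilon)$-embedding of low highway dimension graphs into bounded treewidth graphs. *SIAM J. Comput.*, 2018.
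12. H. Le. Planar graphs embed into graphs with treewidth $O(\log n/\epsilon)$. arXiv:2611.31072.
13. J. S. B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions. *SIAM J. Comput.*, 1999.
14. K. Ren, M. R. Salavatipour. Approximation schemes for orienteering and deadline TSP in doubling metrics. *APPROX*, 2025. arXiv:2405.00818.
15. R. Sitters. Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. *SODA*, 2014.
16. K. Talwar. Bypassing the embedding: algorithms for low dimensional metrics. *STOC*, 2004.
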